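\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}

\begin{document}

\title[Lattice and disjoint strict singularity]{A short proof that lattice strictly singular operators are disjointly strictly singular}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Flores, L\'opez-Abad and Tradacete proved that lattice strictly singular and disjointly strictly singular operators coincide when the range space has the unconditional subsequence property. We give a short proof of their theorem by an elementary halving argument. The argument does not use the hypothesis on the range, so it also proves the equality for arbitrary real Banach spaces that was recently proposed by Ma.
\end{abstract}

\maketitle

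\section{Introduction}

Strict singularity, a notion due to Kato \cite{Kato}, asks that an operator be bounded below on no infinite-dimensional subspace of its domain. When the domain is a Banach lattice, one may test only those subspaces that are tied to the order. Let $E$ be a Banach lattice, $X$ a Banach space and $T:E\to X$ a bounded operator. Following \cite{HR}, $T$ is \emph{disjointly strictly singular} (DSS) if it is bounded below on the closed span $[x_n]$ of no infinite sequence of non-zero disjoint vectors. It is \emph{lattice strictly singular} (LSS) if it is bounded below on no infinite-dimensional closed sublattice.

An infinite-dimensional Banach lattice always contains an infinite sequence of non-zero disjoint vectors, so DSS operators are LSS. The obstacle in the other direction is one of signs: a disjoint sequence of positive vectors spans a sublattice, but a general disjoint sequence need not.

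\begin{question}\label{q}
Must an LSS operator be DSS?
\end{question}

The history of this problem is surveyed in \cite{FHT}. Flores, Hern\'andez and Raynaud \cite{FHR} showed that the local, or ``super'', versions of the two classes agree. A Banach space has the \emph{unconditional subsequence property} (USP) if each of its normalized weakly null sequences has an unconditional subsequence. The main result of Flores, L\'opez-Abad and Tradacete reads as follows.

\begin{theorem}[{\cite[Theorem 2.3]{FLT}}]\label{usp}
If $E$ is a Banach lattice and $X$ has the USP, then the LSS operators from $E$ to $X$ are exactly the DSS operators.
\end{theorem}

Their proof starts from a disjoint sequence $(x_n)$ on whose span $T$ is bounded below. It compares the positive blocks of $(x_n)$, $(x_n^+)$ and $(x_n^-)$ by the principle of small perturbations, and then extracts an unconditional subsequence from $(Tx_n^+)$. The weak nullity needed for this extraction comes from excluding $c_0$ and $\ell_1$, through Rosenthal's $\ell_1$ theorem and James's criterion for reflexivity (see \cite[Proposition 2.1 and the proof of Theorem 2.5]{FLT}).

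In a recent preprint, presented as a candidate proof, Ma \cite{Ma} answers Question \ref{q} affirmatively for every real Banach space $X$. That argument keeps the reduction to a reflexive space and applies the USP technique inside $T([x_n])$, which gives a lower estimate on a positive cone in a quotient of $X$. It then builds arbitrarily long chains of positive vectors by repeated doubling, and uses the lower estimate to bound their length.

In this note we prove Theorem \ref{usp} directly from the definitions, and with no assumption on $X$ (Theorem \ref{main}). The proof involves no weak topology, no extraction or perturbation of basic sequences, and no estimate on a positive cone. Its tools are the triangle inequality and the identity
\begin{equation}\label{mod}
\Big|\sum_n a_nu_n\Big|=\sum_n|a_n|\,|u_n|
\end{equation}
for finite linear combinations of disjoint vectors.

The idea is the following. If $T$ is bounded below on $V=[x_n]$, then inside $T(V)$ we can change the signs of the coefficients of a block at a bounded cost. So the USP becomes unnecessary once we find a suitable disjoint sequence $(v_n)$ for which both $Tv_n$ and $T|v_n|$ are close to $T(V)$. One application of the LSS condition halves the error for $T|v_n|$ (Lemma \ref{halving}). When that error is small, two more applications give a contradiction.

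The general statement is due to Ma, and so is the idea of iterating the LSS condition while working modulo $T(V)$. The sequences $y$ and $v$ of Lemma \ref{halving} correspond to the alternating sum along a chain of \cite[Lemma 4.1]{Ma} and to its two end terms. The replacement of coefficients by their absolute values in the last step goes back to the proof of Theorem \ref{usp} in \cite{FLT}. What is new is the halving relation for $|v|$ and the way it ends the proof. No result of \cite{FLT} or \cite{Ma} is used in Section \ref{sec:main}.

As in those papers, scalars are real. We write $x^+$ and $x^-$ for the positive and negative parts of $x$, so that $2x^\pm=|x|\pm x$. Standard facts on Banach lattices can be found in \cite{LT}.

\section{Main results}\label{sec:main}

Fix a Banach lattice $E$, a Banach space $X$ and an LSS operator $T:E\to X$. A single letter $u$ will denote a sequence $(u_n)$ in $E$. Linear operations, lattice operations and inequalities between sequences are understood term by term. Disjoint sequences may have zero terms; thus, if $y$ is disjoint and $|u|\le C|y|$ for a constant $C$, then $u$ is disjoint. We write
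\[
u\equiv v\qquad\text{if}\qquad\sum_n\|Tu_n-Tv_n\|<\infty .
\]
This is an equivalence relation that respects linear combinations.

A \emph{blocking} $A$ is given by successive finite sets $I_1<I_2<\cdots$ of indices and coefficients $a_n\in[-1,1]$. It acts linearly on sequences by
\[
(Au)_k=\sum_{n\in I_k}a_nu_n .
\]
Let $\bar A$ be the blocking with the same sets and with coefficients $|a_n|$; it preserves order. The triangle inequality and \eqref{mod} give, for every blocking $A$:
\begin{enumerate}
\item[(B1)] If $u\equiv v$, then $Au\equiv Av$.
\item[(B2)] If $u$ is disjoint, then so is $Au$, and $|Au|=|\bar Au|=\bar A|u|$.
\end{enumerate}

The LSS hypothesis enters only through the next lemma, which is the usual choice of small blocks.

\begin{lemma}\label{small}
Let $y$ be a normalized disjoint sequence and let $0\le w\le|y|$. Then there is a blocking $A$ such that $Ay$ is normalized and $Aw\equiv0$.
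\end{lemma}

\begin{proof}
Suppose that $I_1,\dots,I_{k-1}$ have been chosen, and consider the vectors $w_n$ with $n$ beyond these sets. Either one of them is zero or, by \eqref{mod}, their closed span is an infinite-dimensional sublattice. In both cases there are a finite set $I_k$ of such indices and scalars $a_n$, not all zero, with
\[
\Big\|T\sum_{n\in I_k}a_nw_n\Big\|\le2^{-k}\Big\|\sum_{n\in I_k}a_nw_n\Big\| .
\]
Rescale them so that $\|\sum_{n\in I_k}a_ny_n\|=1$. By \eqref{mod}, we then have $|a_n|\le1$ and $\|\sum_{n\in I_k}a_nw_n\|\le1$. Hence $\|T(Aw)_k\|\le2^{-k}$.
\end{proof}

We come to the halving argument.

\begin{lemma}\label{halving}
Let $V$ be a linear subspace of $E$ that contains a normalized disjoint sequence. For every integer $m\ge0$ there are a normalized disjoint sequence $y$ in $V$, a sequence $s$ in $V$ and a sequence $v$ in $E$ such that $|s|\le|y|$, $|v|\le|y|$ and
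\begin{equation}\label{inv}
v\equiv y,\qquad |v|\equiv s+2^{-m}|y| .
\end{equation}
\end{lemma}

\begin{proof}
For $m=0$, take any normalized disjoint $y$ in $V$, with $v=y$ and $s=0$. Given $y,s,v$ for some $m$, Lemma \ref{small} provides a blocking $A$ such that $Ay$ is normalized and $Av^-\equiv0$. Put
\[
y'=Ay,\qquad s'=\tfrac12\bar A(s+y),\qquad v'=Av^+ .
\]
The sequences $y'$ and $s'$ lie in $V$. By (B2), $y'$ is disjoint, and both $|s'|$ and $|v'|$ are at most $\bar A|y|=|y'|$. By (B1) and (B2),
\[
v'=Av+Av^-\equiv y'
\]
and
\[
|v'|=\bar Av^+=\tfrac12\bar A(|v|+v)\equiv\tfrac12\bar A\big(s+2^{-m}|y|+y\big)=s'+2^{-m-1}|y'| .\qedhere
\]
\end{proof}

We can now prove Theorem \ref{usp}, for an arbitrary range space.

\begin{theorem}\label{main}
A bounded operator from a real Banach lattice to a real Banach space is LSS if and only if it is DSS.
\end{theorem}

\begin{proof}
We noted above that DSS implies LSS. Suppose that $T$ is LSS and that, for some $c>0$, we have $\|Tx\|\ge c\|x\|$ on the closed span $V$ of a normalized disjoint sequence. Choose $\varepsilon=2^{-m}$ with $\varepsilon\|T\|<c$, and take $y,s,v$ from Lemma \ref{halving}. Adding and subtracting the relations \eqref{inv} gives
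\begin{equation}\label{parts}
2v^+\equiv s+y+\varepsilon|y|,\qquad 2v^-\equiv s-y+\varepsilon|y| .
\end{equation}

By Lemma \ref{small}, there is a blocking $A$ with $Ay$ normalized and $Av^-\equiv0$. By (B2), $\bar Ay$ is also normalized and disjoint, and $0\le\bar Av^+\le|\bar Ay|$. So the same lemma gives a blocking $B$ with $z=B\bar Ay$ normalized and $B\bar Av^+\equiv0$. By (B1), we still have $BAv^-\equiv0$. Applying $B\bar A$ to the first relation in \eqref{parts} and $BA$ to the second, we get
\[
f:=B\bar A(s+y)\equiv-\varepsilon B\bar A|y|,\qquad
g:=BA(s-y)\equiv-\varepsilon BA|y| .
\]
By (B2), both right-hand sides have modulus $\varepsilon\bar B\bar A|y|=\varepsilon|z|$, so all their terms have norm $\varepsilon$. Since $f$ and $g$ lie in $V$, it follows that
\[
\limsup_k\|f_k\|\le\frac{\varepsilon\|T\|}{c}<1,\qquad
\limsup_k\|g_k\|\le\frac{\varepsilon\|T\|}{c}<1 .
\]
However, $s+y$ and $s-y$ are disjoint sequences, being dominated by $2|y|$, and (B2) gives
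\[
|f|+|g|=\bar B\bar A\big(|s+y|+|s-y|\big)\ge2\bar B\bar A|y|=2|z| .
\]
Thus $\|f_k\|+\|g_k\|\ge2$ for every $k$, a contradiction.
\end{proof}

\section{Sums of LSS operators}

Theorem \ref{main} also covers the results on operators into Banach lattices, such as $L_1(\mu)$, that are obtained in \cite[Section 3]{FLT} by other methods. In addition, it settles Question 2 of that paper, on sums. This implication is pointed out in \cite{FLT} and recorded in \cite[Corollary 6.1]{Ma}; we include the standard argument.

\begin{corollary}
If $T_1,T_2:E\to X$ are LSS, then so is $T_1+T_2$.
\end{corollary}

\begin{proof}
Let $y$ be a normalized disjoint sequence. By Theorem \ref{main}, $T_1$ is bounded below on the span of no tail of $y$. Choosing blocks as in Lemma \ref{small}, we find a blocking $A$ with $Ay$ normalized and $\sum_k\|T_1(Ay)_k\|<\infty$. In the same way, there is a blocking $B$ with $z=BAy$ normalized and $\sum_k\|T_2z_k\|<\infty$. By (B1) for $T_1$, also $\sum_k\|T_1z_k\|<\infty$. Therefore $(T_1+T_2)z_k\to0$, and $T_1+T_2$ is not bounded below on $[y_n]$. So $T_1+T_2$ is DSS, and hence LSS.
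\end{proof}

\end{document}
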